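\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}

\title{From a zero--one law to generic permutation representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a countable group $G$ and a countably infinite set $X$. Glasner, Kitroser
and Melleray proved that the space of actions of $G$ on $X$ has a co-meager
isomorphism class exactly when the isolated points are dense in the space of
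subgroups of $G$. We give a short proof that uses only Baire's theorem. The
point is that the generic action need not be found: the number of orbits of
any given type is generically constant, and when the isolated subgroups are
dense only countably many types matter.
\end{abstract}
\maketitle

\section{Introduction}

Fix a countable group $G$. Its subgroups form a closed subset $\Sub(G)$ of
$\{0,1\}^G$, and so inherit a compact metrizable topology, named after
Chabauty. We write $\Is(G)$ for the set of isolated points of this space.

\begin{definition}
Following \cite{GKM}, we say that $G$ is \emph{solitary} when
$\overline{\Is(G)}=\Sub(G)$.
\end{definition}

Fix also a countably infinite set $X$, with symmetric group $X!$. Under
pointwise convergence the permutation representations of $G$ on $X$ form a
Polish space $\Hom(G,X!)$. Conjugation by an element of $X!$ is a
homeomorphism of this space, and conjugate representations are called
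\emph{isomorphic}.

\begin{definition}
A permutation representation is \emph{dense} if its isomorphism class is dense
in $\Hom(G,X!)$, and \emph{generic} if this class is co-meager.
\end{definition}

Our purpose is to give a simpler proof of the following theorem of Glasner,
Kitroser and Melleray \cite[Theorem 1.3]{GKM}.

\begin{theorem}[Main theorem]\label{thm:main}
For every countable group $G$, being solitary is equivalent to having a
generic permutation representation.
\end{theorem}

The original proof first shows that the stabilizer map
$\Hom(G,X!)\to\Sub(G)$ is open, and then computes how often each orbit $G/H$
occurs generically. The computation splits according to whether $N_G(H)/H$ is
finite, and it takes two further perturbation arguments, one adding orbits and
one merging them. A second proof, sketched in \cite[Section 5]{GKM}, checks a
criterion of Rosendal for the existence of a co-meager orbit. Doucha and
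Malicki \cite[Theorem 2.4]{DM} gave a simplified, Fra\"{\i}ss\'e-theoretic
proof. More recently Doucha, Melleray and Tsankov \cite[Appendix A.3]{DMT}
recovered the theorem by combining a general result on isolated types with an
adaptation of the second argument of \cite{GKM}.

The proof below has a single approximation step, which turns a countable dense
set of subgroups into a dense representation (Lemma \ref{lem:dense}). The rest
comes from observing that ``there are at least $n$ orbits isomorphic to
$G/H$'' is an $F_\sigma$ condition, invariant under isomorphism. It is
therefore generically true or generically false (Lemma \ref{lem:01}), and to
obtain a generic representation \emph{we do not need to know which}. This
removes the normalizers and both perturbation arguments. Nor do we need the
openness of the stabilizer map, amalgamation, Fra\"{\i}ss\'e limits, or any
criterion for co-meager orbits.

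\begin{remark}
Several ingredients are borrowed. The matching of cosets in Lemma
\ref{lem:dense} is carried out, for one orbit at a time, in
\cite[Section 3]{GK} and \cite[Lemma 2.5]{GKM}. Disjoint unions are used to
obtain dense representations in \cite[Section 5]{GKM}. The idea of discarding
the conjugacy class of a non-isolated subgroup, in the second half of our
proof, comes from \cite[Section 4]{GKM}. Lemma \ref{lem:01} is an easy case of
the classical topological zero--one law \cite[Theorem 8.46]{Kec}, which both
\cite{GKM} and \cite{DM} invoke for isomorphism classes. The simplification
comes from applying that law to orbit multiplicities, and from letting one
density lemma serve both directions of the theorem.
\end{remark}

Section \ref{sec:dense} contains the two lemmas, and Theorem \ref{thm:main} is
deduced from them in Section \ref{sec:solitary}. Section \ref{sec:mult} is not
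needed for the theorem. It shows that the same lemmas also give the explicit
form of the generic representation found in \cite{GKM}.

\section{Dense representations and generic multiplicities}\label{sec:dense}

\subsection{The two spaces}
The topology of $\Hom(G,X!)$ has a basis consisting of the sets
\[
\OO(\rho,T,A)=\{\sigma \mid \sigma(t)a=\rho(t)a \text{ for all } t\in T,\ a\in A\},
\]
with $\rho\in\Hom(G,X!)$ and with $T\subset G$, $A\subset X$ finite. Each
condition $\phi(g)x=y$ defines a clopen set of representations $\phi$. Hence
the stabilizer $G_x(\phi)\in\Sub(G)$ of a point $x$ is a continuous function
of $\phi$. Call a set of representations \emph{invariant} if it is a union of
isomorphism classes. Such a set contains each class that it meets, so
\begin{equation}\label{eq:open}
\text{a non-empty invariant open set contains every dense representation.}
\end{equation}

An orbit is isomorphic to $G/H$ precisely when one of its points has
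stabilizer $H$. Let $m_H(\phi)\in\{0,1,\dots,\infty\}$ be the number of such
orbits in $\phi$. Together these \emph{multiplicities} determine $\phi$ up to
isomorphism.

Since $\Sub(G)$ is second countable, the open set $\Is(G)$ is countable, and
every dense subset of $\Sub(G)$ contains a countable dense one. Conjugation by
an element of $G$ is a homeomorphism of $\Sub(G)$, so it preserves $\Is(G)$.

\subsection{Dense representations}
Given a countable dense set $D\subset\Sub(G)$, let
\[
Y_D=\bigsqcup_{K\in D}\infty\cdot(G/K)
\]
be the $G$-set made of $\aleph_0$ copies of $G/K$ for each $K\in D$. Let
$\tau_D\in\Hom(G,X!)$ be this action, transported to $X$ by some bijection.

\begin{lemma}[Main lemma]\label{lem:dense}
The representation $\tau_D$ is dense. In particular every countable group has
a dense representation.
\end{lemma}

\begin{proof}
Consider a basic open set $\OO(\rho,T,A)$. We may assume that $1\in T$, so
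that the finite set $B=\rho(T)A$ contains $A$. Let $x_1,\dots,x_n$ represent
the distinct $\rho$-orbits that meet $B$, and write each $b\in B$ as
$b=\rho(g_b)x_{i(b)}$. For each $i$ choose $K_i\in D$ having the same
intersection as $G_{x_i}(\rho)$ with the finite set
$\{g_b^{-1}tg_a\mid a,b\in B,\ t\in T\}$. Define
\[
f\colon B\to G/K_1\sqcup\dots\sqcup G/K_n\subset Y_D,
\qquad f(b)=g_bK_{i(b)}\ \text{ in the $i(b)$-th summand}.
\]
For $a,b\in B$ and $t\in T$ we have
\[
tf(a)=f(b)\iff\rho(t)a=b.
\]
Indeed, both sides fail if $i(a)\ne i(b)$. If $i(a)=i(b)=i$, they say that
$g_b^{-1}tg_a$ lies in $K_i$ and in $G_{x_i}(\rho)$ respectively. Taking first
$t=1$, and then $b=\rho(t)a$, we get
\begin{equation}\label{eq:f}
f\text{ is injective, and }\ tf(a)=f(\rho(t)a)\ \text{ for all }t\in T,\ a\in A.
\end{equation}
Extend $f$ to a bijection $X\to Y_D$ and use it to transport the action on
$Y_D$ to $X$. The result is isomorphic to $\tau_D$, and by \eqref{eq:f} it
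lies in $\OO(\rho,T,A)$.
\end{proof}

\subsection{The zero--one law}
For $H\in\Sub(G)$ and an integer $n\ge1$, consider the invariant set
\[
E(H,n)=\{\phi\in\Hom(G,X!)\mid m_H(\phi)\ge n\}.
\]

\begin{lemma}\label{lem:01}
Either $E(H,n)$ is meager, or it is co-meager and contains every dense
representation.
\end{lemma}

\begin{proof}
The set $E(H,n)$ is the countable union, over $(x_1,\dots,x_n)\in X^n$, of the
closed sets
\[
\{\phi\mid G_{x_i}(\phi)=H\text{ for all }i,\ \text{ and }\
\phi(g)x_i\ne x_j\text{ for all }g\in G,\ i\ne j\}.
\]
So it is meager if its interior is empty. Otherwise its interior, which is
invariant, contains every dense representation by \eqref{eq:open}. By Lemma
\ref{lem:dense} this interior is then a dense open set.
\end{proof}

\section{Solitary groups}\label{sec:solitary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $G$ is solitary. The set
\[
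P=\{\phi\mid G_x(\phi)\in\Is(G)\text{ for all }x\in X\}
\]
is a $G_\delta$ containing the isomorphism class of $\tau_{\Is(G)}$, so it is
co-meager by Lemma \ref{lem:dense}. For each $H\in\Is(G)$ and $n\ge1$, either
$E(H,n)$ or its complement is co-meager, by Lemma \ref{lem:01}. Intersecting
$P$ with these countably many co-meager sets gives a co-meager set $\Phi$. On
$\Phi$ the multiplicity $m_H$ is constant if $H$ is isolated, and zero if it
is not. Thus $\Phi$ lies in a single isomorphism class, and that class is
co-meager.

Conversely, suppose that $\tau^*$ is generic, and hence dense. Let
$W\subset\Sub(G)$ be open and non-empty. The representations having a point
stabilizer in $W$ form an invariant open set, which is non-empty because it
contains any $\tau_D$. By \eqref{eq:open}, $\tau^*$ has a point stabilizer in
$W$. It therefore suffices to show that every point stabilizer $H$ of $\tau^*$
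is isolated.

If $H$ is not isolated, then neither is any of its countably many conjugates.
By Baire's theorem the remaining subgroups are dense in $\Sub(G)$, so there is
a countable dense set $D$ containing no conjugate of $H$. The dense
representation $\tau_D$ then lies outside $E(H,1)$, and $E(H,1)$ is meager by
Lemma \ref{lem:01}. This is impossible, since $E(H,1)$ contains the co-meager
class of $\tau^*$.
\end{proof}

\section{The orbits of the generic representation}\label{sec:mult}

With existence settled, the multiplicities computed in \cite[Section 4]{GKM}
can be recovered quickly.

\begin{proposition}\label{prop:mult}
Let $\tau^*$ be a generic permutation representation of $G$, and let
$H\in\Sub(G)$. Then
\[
m_H(\tau^*)=
\begin{cases}
0 & \text{if } H\notin\Is(G),\\
\infty & \text{if } H\in\Is(G)\text{ and }[N_G(H):H]<\infty,\\
1 & \text{if } H\in\Is(G)\text{ and }[N_G(H):H]=\infty.
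\end{cases}
\]
\end{proposition}

\begin{proof}
The first case was just proved, so let $H$ be isolated. For each $n$, the
representations in which at least $n$ points have stabilizer $H$ form a
non-empty invariant open set. By \eqref{eq:open}, $\tau^*$ has infinitely many
such points. An orbit isomorphic to $G/H$ contains exactly $[N_G(H):H]$ of
them, and other orbits contain none. This proves the second case, and gives
$m_H(\tau^*)\ge1$ in the third.

In the third case take $D=\Is(G)$, and obtain $Y'$ from $Y_D$ by deleting all
but one of the orbits isomorphic to $G/H$. The infinite group $N_G(H)/H$ acts
freely on $G/H$ on the right, commuting with $G$. So $Y'$ is infinite, and any
finite subset of $G/H$ can be moved off any other by a $G$-automorphism. Now
let $f\colon B\to Y_D$ be as in the proof of Lemma \ref{lem:dense}. Map the
finitely many copies of $G/H$ that meet $f(B)$ isomorphically onto the
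retained copy, one after another, so that their intersections with $f(B)$ have
disjoint images. Leave the orbits of other types in place. This turns $f$ into
a map $B\to Y'$ that still satisfies \eqref{eq:f}, so $Y'$ also defines a
dense representation. It lies outside $E(H,2)$, which is therefore meager by
Lemma \ref{lem:01}. Hence $m_H(\tau^*)\le1$.
\end{proof}

\begin{remark}
The third case does occur. In the Pr\"ufer group $G=\Z[1/p]/\Z$ the proper
subgroups are finite and isolated, and they converge to $G$. So $G$ is
solitary, and its generic representation has exactly one orbit $G/H$ for each
finite subgroup $H$. In particular the obvious candidate $\tau_{\Is(G)}$ need
not be generic, although it is dense and all its stabilizers are isolated.
Lemma \ref{lem:01} lets the proof of Theorem \ref{thm:main} cover such groups
without treating them separately.
\end{remark}

\begin{thebibliography}{GKM16}

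\bibitem[DM19]{DM}
M.~Doucha and M.~Malicki,
\emph{Generic representations of countable groups},
Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1710.08170.

\bibitem[DMT25]{DMT}
M.~Doucha, J.~Melleray and T.~Tsankov,
\emph{Dense and comeager conjugacy classes in zero-dimensional dynamics},
arXiv:2507.05474 (2025).

\bibitem[GK14]{GK}
Y.~Glasner and D.~Kitroser,
\emph{A note on LERF groups and generic group actions},
arXiv:1409.4737 (2014).

\bibitem[GKM16]{GKM}
Y.~Glasner, D.~Kitroser and J.~Melleray,
\emph{From isolated subgroups to generic permutation representations},
J. London Math. Soc. (2) \textbf{94} (2016), no.~3, 688--708.
Numbering follows arXiv:1601.07538.

\bibitem[Kec95]{Kec}
A.~S.~Kechris,
\emph{Classical descriptive set theory},
Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\end{thebibliography}

\end{document}
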